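\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\intM}{\mathrm{intM}}

\newcommand{\secA}{Analyticity of the energy}
\newcommand{\secB}{Coercivity of the second variation}
\newcommand{\secC}{Regularity of stationary points}

\title{A short proof of regularity\\ for integral Menger curvature}
\author{Claude}
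\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blatt and Reiter showed that arc-length parametrized knots which are
stationary under fixed length for the generalized integral Menger curvature
$\intM^{(p,2)}$, $p\in(\frac73,\frac83)$, are smooth. We give a short
self-contained proof which needs neither a formula for the first variation
nor a bootstrapping argument.

After adding a penalty that vanishes on arc-length parametrized curves, the
second variation becomes coercive on high frequencies. By the inverse
function theorem, stationary points are then locally functions of finitely
many of their Fourier coefficients. It remains to apply this to the shifts
of the given curve.

The same argument yields real analyticity, which was obtained separately by
Steenebr\"ugge and Vorderobermeier.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

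\emph{Take a knot which is in equilibrium for some geometric energy, and
slide its parametrization along the curve. Each of the shifted curves is in
equilibrium again. Now a curve is smooth as soon as it depends smoothly on
the shift. Can its regularity be read off from this symmetry?}

We study this question for energies based on the circumradius. Gonzalez and
Maddocks~\cite{GM} suggested integrating a power of the inverse
circumradius over all triples of points on a curve. Strzelecki,
Szuma\'nska, and von der Mosel~\cite{SSM} established the self-avoidance and
regularizing effects of this \emph{integral Menger curvature}.
Blatt~\cite{B} identified its energy space, and Hermes~\cite{H} computed its
first variation.

Since the resulting Euler--Lagrange equation is degenerate, Blatt and
Reiter~\cite{BR} introduced the larger family
\[
 \intM^{(p,q)}(\g):=\iiint_{\T^3}
 \frac{\abs{(\g_2-\g_1)\wedge(\g_3-\g_1)}^{q}\,
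       \abs{\g'(u_1)}\abs{\g'(u_2)}\abs{\g'(u_3)}}
      {\bigl(\abs{\g_1-\g_2}\abs{\g_2-\g_3}\abs{\g_3-\g_1}\bigr)^{p}}
 \dd u_1\dd u_2\dd u_3 ,
\]
where $\T:=\R/\Z$, $\g:\T\to\R^n$, and $\g_i:=\g(u_i)$. They singled out the
range $q=2$, $p\in(\frac73,\frac83)$, in which the equation is
non-degenerate and sub-critical. We fix such a $p$ once and for all and put
\[
 E:=\intM^{(p,2)},\qquad
 L(\g):=\int_\T\abs{\g'}\dd u,\qquad
 s:=\tfrac{3p}2-3\in(\tfrac12,1).
\]
The energy space is $W^{3p/2-2,2}=W^{1+s,2}$. An injective regular curve
$\g\in W^{1+s,2}(\T,\R^n)$ is \emph{stationary with respect to fixed length}
if there is a Lagrange multiplier $\lambda\in\R$ such that
\begin{equation}\label{eq:EL}
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}(E+\lambda L)(\g+t\varphi)=0
 \qquad\text{for all }\varphi\in C^\infty(\T,\R^n).
\end{equation}

The main result of~\cite{BR} says that such a curve is smooth if it is
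parametrized by arc-length. Its proof splits the first variation into a
Fourier multiplier and a remainder, sorts the remainder into four types of
terms, estimates these by product and chain rules in fractional Sobolev
spaces, and iterates. Starting from this result and the same decomposition,
Steenebr\"ugge and Vorderobermeier~\cite{SV} obtained analyticity by
Cauchy's method of majorants. The regularity of knots that are stationary
only among arc-length parametrized curves is addressed by Freches et
al.~\cite{FSSM}; we do not consider that constraint.

In this article both smoothness and analyticity are derived from one
application of the inverse function theorem in the energy space. The first
step is

\begin{theorem}[\secA]\label{thm:analytic}
The injective regular curves form an open subset of $W^{1+s,2}(\T,\R^n)$,
on which $E$ and $L$ are real analytic.
\end{theorem}

In particular, \eqref{eq:EL} is equivalent to $\g$ being a critical point of
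$E$ on the hypersurface of curves of length $L(\g)$.

Invariance under reparametrization makes the second variation degenerate in
tangential directions. We remove this defect by a penalty which does not
affect~\eqref{eq:EL} at arc-length parametrized curves.

\begin{theorem}[\secB]\label{thm:coercive}
On the open set of Theorem~\ref{thm:analytic} there is a real analytic
functional $P\ge0$ which is invariant under the shifts
$\g\mapsto\g(\cdot+t)$, vanishes on arc-length parametrized curves, and has
the following property. For every arc-length parametrized $\g$ in this set
and every $\lambda\in\R$ there are $m\in\N$ and $c>0$ such that
\[
 \frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}(E+\lambda L+P)(\g+t\varphi)
 \ge c\norm{\varphi}_{W^{1+s,2}}^2
\]
for all $\varphi\in W^{1+s,2}(\T,\R^n)$ whose Fourier coefficients
$\hat\varphi_k$ vanish for $\abs k\le m$.
\end{theorem}

Both theorems come from a single pointwise inequality, \eqref{eq:pointwise}
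below. Together with shift invariance they give the main result, which
contains \cite[Thm.~4]{BR} and the main theorem of~\cite{SV}.

\begin{theorem}[\secC]\label{thm:main}
Let $p\in(\frac73,\frac83)$. Every injective, arc-length parametrized curve
$\g\in W^{3p/2-2,2}(\T,\R^n)$ which is stationary for $\intM^{(p,2)}$ with
respect to fixed length is real analytic. In particular, $\g\in C^\infty$.
\end{theorem}

Several ingredients have a history. Deriving regularity from translations
and the implicit function theorem is Angenent's parameter trick~\cite{A}.
Expressing high frequencies through low ones is a Lyapunov--Schmidt
reduction, used in regularity theory by Hale and Raugel~\cite{HR}; for the
equivariant setting see also Dancer~\cite{Da}. Adding a term to fix the
parametrization is in the spirit of DeTurck~\cite{DT}. The domain of
integration and the scaling computations in Section~\ref{sect:analytic} are
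adapted from~\cite{BR}.

The closest relatives of Theorems~\ref{thm:analytic} and~\ref{thm:coercive}
are due to D\"ohrer and Freches~\cite{DF}. For the tangent-point energies
they prove analyticity, also by factorizing the integrand, and the Fredholm
property of the Hessian at critical points. They note that the latter
carries over to $\intM^{(p,2)}$. Their goal is a {\L}ojasiewicz--Simon
inequality, and smoothness of critical points enters their work as a known
fact. Here the order is reversed.

None of these results is used below. Apart from Parseval's identity and the
Lax--Milgram lemma, we rely only on the textbook facts collected in
Appendix~\ref{sect:tools}.

Let us fix the function spaces. The space $W^{1+s,2}$ consists of those
$\g\in W^{1,2}$ whose derivative $f=\g'$ makes
\[
 \int_\T\int_{-1/2}^{1/2}\frac{\abs{f(u+w)-f(u)}^2}{\abs w^{1+2s}}\dd w\dd u
 =\sum_{k\ne0}\abs k^{2s}\abs{\hat f_k}^2
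  \int_{-\abs k/2}^{\abs k/2}\frac{\abs{e^{2\pi iw}-1}^2}{\abs w^{1+2s}}\dd w
\]
finite, where $\hat f_k:=\int_\T f(u)e^{-2\pi iku}\dd u$. The last integral
lies between two positive constants. Hence $\g\mapsto\g'$ identifies
$W^{1+s,2}$ modulo constants with the Hilbert space
\[
 X:=\Bigl\{f\in L^2(\T,\R^n)\Bigm|\hat f_0=0,\
 \norm f^2:=\sum_{k\ne0}\abs k^{2s}\abs{\hat f_k}^2<\infty\Bigr\}.
\]
All our functionals depend on $\g'$ only, so \emph{from now on we regard
them as functions of $f=\g'\in X$}. For $m\ge0$ let $X_m$ be the subspace of
all $h\in X$ with $\hat h_k=0$ for $\abs k\le m$. Since $s>\frac12$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:embed}
 \norm h_\infty\le\eps_m\norm h\quad\text{for }h\in X_m,
 \qquad\text{where }
 \eps_m^2:=\sum_{\abs k>m}\abs k^{-2s}\xrightarrow{m\to\infty}0 .
\end{equation}
In particular, $X=X_0$ embeds continuously into $C^0(\T,\R^n)$. The norm on
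$\Lambda^2\R^n$ is given by $\abs{x\wedge y}^2=\abs x^2\abs y^2-\ip{x,y}^2$.
The letters $c$ and $C$ stand for positive constants whose values we do not
track.

\section{\secA}\label{sect:analytic}

We will write the integrand as a bounded weight times the square of a
quadratic expression in $\g'$. Let $V$ be the set of all
$f\in C^0(\T,\R^n)$ with
\[
 \int_0^1f(u+\theta\ell)\dd\theta\ne0
 \qquad\text{for all }(u,\ell)\in\T\times[0,\tfrac23].
\]
By compactness, $V$ is open in $C^0$. For $f=\g'$ this mean value equals
$(\g(u+\ell)-\g(u))/\ell$ if $\ell>0$, and $\g'(u)$ if $\ell=0$. So the open
set $U:=X\cap V\subset X$ consists precisely of the derivatives of injective
regular $W^{1+s,2}$-curves.

Next, put
\[
 D:=\{(a,b)\in(0,\infty)^2\mid a+b+\max(a,b)<1\},\qquad
 K:=\T\times\overline D .
\]
On $D$ we have $a,b<\frac12$ and $a+b<\frac23$. To a continuous scalar or
vector valued function $f$ on $\T$ we assign the following continuous
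functions of $(u,a,b)\in K$:
\begin{align*}
 Af&:=\int_0^1f(u-\theta a)\dd\theta, &
 Bf&:=\int_0^1f(u+\theta b)\dd\theta,\\
 Mf&:=\int_0^1f(u-a+\theta(a+b))\dd\theta, &
 \Delta f&:=Bf-Af .
\end{align*}
Finally, consider the measure $\nu$ on $(0,\infty)^2$ given by
\begin{equation}\label{eq:nu}
 \mathrm d\nu:=\frac{\mathrm da\dd b}{(ab)^{p-2}(a+b)^p}
 =\frac{\mathrm dr}{r^{1+2s}}\,
  \frac{\mathrm d\sigma}{(\sigma(1-\sigma))^{p-2}},
 \qquad (a,b)=(r\sigma,r(1-\sigma)).
\end{equation}
We equip $\T\times D$ with $\mathrm d\mu:=\mathrm du\dd\nu$ and write
$\norm\cdot_\mu$ for the norm of $L^2(\mu)$.

\begin{lemma}[Factorization]\label{lem:factor}
The length $L:V\to\R$ and the weight
\[
 W:V\to C^0(K),\qquad
 W(f):=\frac{\abs{f(u-a)}\,\abs{f(u)}\,\abs{f(u+b)}}
            {\abs{Af}^p\,\abs{Bf}^p\,\abs{Mf}^p},
\]
are analytic with respect to the supremum norm. For $f\in U$ we have
\begin{equation}\label{eq:factor}
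 E(f)=6\int W(f)\,\abs{Af\wedge Bf}^2\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
Each of the six factors of $W(f)$ is a real power of $\ip{Sf,Sf}$, where
$S:C^0(\T,\R^n)\to C^0(K,\R^n)$ is bounded and linear, and $Sf$ has no zero
for $f\in V$. So $W$ is analytic by Lemma~\ref{lem:power}. The same lemma
applies to $L(f)=\int_\T\ip{f,f}^{1/2}\dd u$.

Three distinct points cut $\T$ into three arcs, and for almost every triple
exactly one of these is longest. Then exactly one of the six orderings of
the points has the form $(u-a,u,u+b)$ with $(a,b)\in D$: the point $u$ is
the one opposite to the longest arc. The map $(u,a,b)\mapsto(u-a,u,u+b)$ is
injective on $\T\times D$ and preserves Lebesgue measure, and the integrand
of $E$ is symmetric. Hence $E$ is six times the integral over $\T\times D$.
For $f=\g'$ the three chords are
\begin{gather*}
 \g(u)-\g(u-a)=a\,Af,\qquad \g(u+b)-\g(u)=b\,Bf,\\
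 \g(u+b)-\g(u-a)=(a+b)\,Mf .
\end{gather*}
Inserting them gives~\eqref{eq:factor}.
\end{proof}

The measure $\mu$ is adapted to the norm of $X$. To make this precise we use
the mean oscillation
\[
 \omega_f(u,a,b):=\int_0^1\bigl(\abs{f(u-\theta a)-f(u)}
 +\abs{f(u+\theta b)-f(u)}\bigr)\dd\theta .
\]

\begin{lemma}[Equivalent norms]\label{lem:norms}
For all $f\in X$ we have
$c\norm f\le\norm{\Delta f}_\mu\le\norm{\omega_f}_\mu\le C\norm f$.
\end{lemma}

\begin{proof}
The middle inequality holds since $\abs{\Delta f}\le\omega_f$.

For $\abs t\le r=a+b$ we have
$\abs{e^{2\pi ikt}-1}\le2\pi\min(1,\abs kr)$. Minkowski's inequality and
Parseval's identity therefore yield
\[
 \int_\T\omega_f^2\dd u
 \le4\sup_{\abs t\le r}\norm{f(\cdot+t)-f}_{L^2}^2
 \le16\pi^2\sum_{k\ne0}\min(1,\abs kr)^2\abs{\hat f_k}^2 .
\]
We integrate this with respect to $\nu$, using~\eqref{eq:nu}. The
$\sigma$-integral is finite as $p<3$, and
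$\int_0^\infty\min(1,\abs kr)^2r^{-1-2s}\dd r=C\abs k^{2s}$ as $0<s<1$. This
proves the last inequality.

The $k$-th Fourier coefficient of $u\mapsto\Delta f(u,a,b)$ is
$\psi(ka,kb)\hat f_k$, where
\[
 \psi(a,b):=\int_0^1\bigl(e^{2\pi i\theta b}-e^{-2\pi i\theta a}\bigr)\dd\theta .
\]
Note that $\abs{\psi(-a,-b)}=\abs{\psi(a,b)}$. Rescaling in~\eqref{eq:nu}
and using $\abs kD\supset D$, we obtain
\[
 \norm{\Delta f}_\mu^2
 =\sum_{k\ne0}\abs k^{2s}\abs{\hat f_k}^2\int_{\abs kD}\abs\psi^2\dd\nu
 \ge\norm f^2\int_D\abs\psi^2\dd\nu .
\]
The last integral is positive, because $\operatorname{Im}\psi>0$ for
$0<a,b<\frac12$.
\end{proof}

We now complete the wedge product in~\eqref{eq:factor} by a scalar
component. For $f,g\in X$ let
\[
 N(f,g):=\bigl(Af\wedge Bg+Ag\wedge Bf,\ \Delta\ip{f,g}\bigr)
 \;:\;K\to\Lambda^2\R^n\times\R .
\]
This expression is bilinear and symmetric in $f$ and $g$.

\begin{lemma}[Bilinear estimate]\label{lem:bilinear}
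For $f,g\in X$ we have, everywhere on $K$,
\begin{equation}\label{eq:pointwise}
 \Bigl|\,\abs{N(f,g)}-\abs{f(u)}\,\abs{\Delta g}\,\Bigr|
 \le2\,\omega_f\norm g_\infty .
\end{equation}
Consequently,
\begin{align}
 \norm{N(f,g)}_\mu&\le C\bigl(\norm f_\infty\norm g+\norm f\norm g_\infty\bigr),
 \label{eq:upper}\\
 \norm{N(f,g)}_\mu&\ge c\norm g-C\norm f\norm g_\infty
 \qquad\text{if }\abs f\equiv1 .\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
The vector $\bigl(f(u)\wedge\Delta g,\ip{f(u),\Delta g}\bigr)$ has length
$\abs{f(u)}\abs{\Delta g}$. Subtracting it from $N(f,g)$ leaves the two
components
\[
 (Af-f(u))\wedge Bg-(Bf-f(u))\wedge Ag
\]
and
\[
 \int_0^1\Bigl(\ip{f(u+\theta b)-f(u),g(u+\theta b)}
 -\ip{f(u-\theta a)-f(u),g(u-\theta a)}\Bigr)\dd\theta .
\]
Each is bounded by $\omega_f\norm g_\infty$, which
proves~\eqref{eq:pointwise}. For \eqref{eq:upper} and~\eqref{eq:lower}, take
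$L^2(\mu)$-norms and apply Lemma~\ref{lem:norms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Openness and the claim on $L$ have already been shown. By \eqref{eq:upper}
and~\eqref{eq:embed}, $N$ is a bounded bilinear map from $X\times X$ to
$L^2(\mu)$. So both components of
\[
 f\mapsto N(f,f)=\bigl(2\,Af\wedge Bf,\ \Delta(\abs f^2)\bigr)
\]
are analytic with values in $L^2(\mu)$. The trilinear form
$(w,\xi,\eta)\mapsto\int w\ip{\xi,\eta}\dd\mu$ is bounded on
$C^0(K)\times L^2(\mu)\times L^2(\mu)$. Hence $E$ is analytic on $U$ by
Lemma~\ref{lem:factor}.
\end{proof}

\section{\secB}

The energy involves only the first component of $N(f,f)$. The second one
provides the penalty
\[
 P(f):=\tfrac32\int W(f)\,\bigl(\Delta(\abs f^2)\bigr)^2\dd\mu,\qquad f\in U,
\]
so that
\begin{equation}\label{eq:square}
 E(f)+P(f)=\tfrac32\int W(f)\,\abs{N(f,f)}^2\dd\mu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:coercive}]
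The functional $P$ is analytic for the same reason as $E$. It is
non-negative and shift invariant, and it vanishes if $\abs f\equiv1$.

Fix $\lambda\in\R$ and $\tau=\g'\in U$ with $\abs\tau\equiv1$. Constants may
now depend on $\tau$ and $\lambda$, but not on $h\in X$. As $t\to0$ we have
\begin{align*}
 N(\tau+th,\tau+th)&=N_0+2tN_1+t^2N_2,\\
 W(\tau+th)&=W_0+tW_1+t^2W_2+O(t^3)\qquad\text{in }C^0(K),
\end{align*}
where $N_0:=N(\tau,\tau)$, $N_1:=N(\tau,h)$, and $N_2:=N(h,h)$. By
\eqref{eq:upper} and~\eqref{eq:embed},
\[
 \norm{N_0}_\mu\le C,\qquad \norm{N_1}_\mu\le C\norm h,\qquad
 \norm{N_2}_\mu\le C\norm h_\infty\norm h .
\]
Since $W$ and $L$ are analytic with respect to the supremum norm,
\[
 \norm{W_j}_\infty\le C\norm h_\infty^j\quad(j=0,1,2),\qquad
 \abs{\mathrm D^2L(\tau)[h,h]}\le C\norm h_\infty^2 .
\]
Moreover $W_0=W(\tau)\ge1$, because means of unit vectors have length at
most one. Collecting the terms of order $t^2$ in~\eqref{eq:square}, we find
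\begin{multline*}
 \mathrm D^2(E+P)(\tau)[h,h]\\
 =3\int\Bigl(4W_0\abs{N_1}^2+2W_0\ip{N_0,N_2}
 +4W_1\ip{N_0,N_1}+W_2\abs{N_0}^2\Bigr)\dd\mu .
\end{multline*}
Each of the last three terms contributes at most $C\norm h_\infty\norm h$ in
absolute value. Thus $F:=E+\lambda L+P$ satisfies
\[
 \mathrm D^2F(\tau)[h,h]\ge12\norm{N_1}_\mu^2-C\norm h_\infty\norm h .
\]
For $h\in X_m$, the estimates \eqref{eq:embed} and~\eqref{eq:lower} give
$\norm h_\infty\le\eps_m\norm h$ and
$\norm{N_1}_\mu\ge(c-C\eps_m)\norm h$. As $\eps_m\to0$, we may fix $m$ so
large that, with a new constant $c>0$,
\begin{equation}\label{eq:coercive}
 \mathrm D^2F(\tau)[h,h]\ge c\norm h^2\qquad\text{for all }h\in X_m .
\end{equation}
With $h=\varphi'$ this is the assertion.
\end{proof}

\section{\secC}

It remains to exploit the shifts $\tau_t:=\tau(\cdot+t)$ of $\tau=\g'$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda$ be as in~\eqref{eq:EL}, let $F:=E+\lambda L+P$, and choose $m$
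as in~\eqref{eq:coercive}. The gradient $\nabla F:U\to X$ is analytic.

The derivatives of smooth curves are dense in $X$, so \eqref{eq:EL} says
that $\nabla(E+\lambda L)(\tau)=0$. Also $\nabla P(\tau)=0$, since
$P\ge0=P(\tau)$. Thus $\nabla F(\tau)=0$. Shifts are linear isometries of
$X$ which preserve $U$ and $F$, and therefore
\begin{equation}\label{eq:shift}
 \nabla F(\tau_t)=0\qquad\text{for all }t\in\R .
\end{equation}

Let $Q$ be the orthogonal projection onto $X_m$, and let
$\Pi:=\mathrm{id}-Q$ be the projection onto the frequencies $\abs k\le m$.
Consider the analytic map
\[
 \Psi:U\to X,\qquad \Psi(f):=\Pi f+Q\nabla F(f).
\]
With $H:=\mathrm D(\nabla F)(\tau)$, the equation $\mathrm D\Psi(\tau)h=g$
is equivalent to
\[
 \Pi h=\Pi g,\qquad QH(Qh)=Qg-QH\Pi g .
\]
By \eqref{eq:coercive} and the Lax--Milgram lemma, $QH$ restricts to an
isomorphism of $X_m$. So $\mathrm D\Psi(\tau)$ is an isomorphism of $X$. By
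Lemma~\ref{lem:ift}, the restriction of $\Psi$ to some neighborhood of
$\tau$ has an analytic inverse $\Psi^{-1}$.

For small $\abs t$ the function $\tau_t$ lies in this neighborhood, since
\[
 \norm{\tau_t-\tau}^2
 =\sum_{k\ne0}\abs k^{2s}\abs{e^{2\pi ikt}-1}^2\abs{\hat\tau_k}^2
 \xrightarrow{t\to0}0
\]
by dominated convergence. From~\eqref{eq:shift} we get
$\Psi(\tau_t)=\Pi\tau_t$, that is,
\[
 \tau_t=\Psi^{-1}\Bigl(\sum_{0<\abs k\le m}
 \hat\tau_k\,e^{2\pi ik(\,\cdot\,+t)}\Bigr)
 \qquad\text{for small }\abs t .
\]
The argument of $\Psi^{-1}$ is a trigonometric polynomial in $t$ with
coefficients in $X$. Hence $t\mapsto\tau_t\in X$ is analytic near $0$.
Evaluation at any point $u\in\T$ is a bounded linear map on $X$
by~\eqref{eq:embed}. So $t\mapsto\g'(u+t)$ is analytic near $0$ for every
$u$, and $\g$ is real analytic.
\end{proof}

We close with two comments on the scope of the argument.

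\begin{remark}[Smoothness alone]
To obtain only $\g\in C^\infty$, one may read ``smooth'' for ``analytic''
throughout and use the ordinary inverse function theorem.
\end{remark}

\begin{remark}[Other parameters]
The bound $p<\frac83$ means $s<1$ and is needed in Lemma~\ref{lem:norms}.
The bound $p>\frac73$ means $s>\frac12$ and gives~\eqref{eq:embed}, which
fails in the critical case $p=\frac73$. The choice $q=2$ is what makes
$\abs{N(f,f)}^2$ appear in~\eqref{eq:square}. We make no claim for
$p=\frac73$ or $q\ne2$.
\end{remark}

\appendix
\section{Analytic maps between Banach spaces}\label{sect:tools}

A map from an open subset of a real Banach space to another Banach space is
\emph{analytic} if near each point $x_0$ it can be written as
$\sum_{j\ge0}T_j[x-x_0,\dots,x-x_0]$, with bounded $j$-linear maps $T_j$
satisfying $\sum_j\norm{T_j}\rho^j<\infty$ for some $\rho>0$. Analytic maps
are smooth. Bounded multilinear maps are analytic, and so are sums, tuples,
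compositions, and derivatives of analytic maps. For these facts and the next
lemma see Buffoni and Toland~\cite[Sect.~4.3--4.5]{BT} or
Whittlesey~\cite{W}.

\begin{lemma}[Inverse function theorem]\label{lem:ift}
Let $U$ be an open subset of a Banach space $X$ and $\Psi:U\to X$ analytic.
If $\mathrm D\Psi(x_0)$ is an isomorphism, then $\Psi$ maps some open
neighborhood of $x_0$ bijectively onto an open set, and the inverse is
analytic.
\end{lemma}

\begin{lemma}[Powers]\label{lem:power}
Let $K$ be a compact metric space and $\alpha\in\R$. Then
$g\mapsto g^\alpha$ is an analytic map from the open set of positive
functions in $C^0(K)$ to $C^0(K)$.
\end{lemma}

\begin{proof}
For $\norm h_\infty<\min g$ the binomial series gives
$(g+h)^\alpha=\sum_{j\ge0}\binom\alpha jg^{\alpha-j}h^j$. The $j$-th term
comes from a $j$-linear map of norm at most
$\bigl|\binom\alpha j\bigr|\,\norm{g^\alpha}_\infty(\min g)^{-j}$, so any
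$\rho\in(0,\min g)$ will do.
\end{proof}

\end{document}
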